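\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\PSH}{{\mathcal{PSH}}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{DISC FORMULAS FOR EXTREMAL $\omega$-PLURISUBHARMONIC FUNCTIONS
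WITHOUT CLOSEDNESS OR SEMICONTINUITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\omega$ be a continuous real $(1,1)$-form on a complex manifold, not
necessarily closed or positive, and let $\phi$ be a Borel function. We prove
that the largest $\omega$-plurisubharmonic function lying quasi-everywhere
below $\phi$ is, outside a pluripolar set, the envelope of a disc functional.
The only assumption on $\phi$ is a local bound, which holds if $\phi^+$ is
locally integrable and which cannot be omitted. For upper semicontinuous
$\phi$ the formula holds at every point. With a functional defined by
averaging, we also prove it for all positive $(1,1)$-currents, closed or not.
The proofs rest on a gluing theorem for discs which uses no potential for
$\omega$. We give applications to relative extremal functions of Borel sets
and to K\"ahler currents.
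\end{abstract}

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $n$ and let $\omega$ be a
continuous real $(1,1)$-form on $X$. We do not ask that $\omega$ be closed or
positive. A function $u$ is \emph{$\omega$-plurisubharmonic} ($\omega$-psh) if
it is locally the sum of a psh function and a smooth function and
$dd^cu+\omega\geq0$, where $dd^c=\frac i\pi\partial\overline\partial$. These
functions, with the constant $-\infty$ excluded, form the set
$\PSH(X,\omega)$. Pluripolar will mean locally pluripolar, and a property
holds \emph{quasi-everywhere} (q.e.) if it holds outside a pluripolar set.

We use two classes of analytic discs. The class $\CC_X$ consists of the
continuous maps $\overline\D\to X$ which are holomorphic in the unit disc
$\D$. The subclass $\A_X$ of \emph{closed} discs consists of those which are
holomorphic near $\overline\D$. For $f\in\CC_X$ the Riesz potential of
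$f^*\omega$ has the finite value
$R_{f^*\omega}(0)=\int_\D\log|\zeta|\,f^*\omega$ at the origin. Given a Borel
function $\phi\colon X\to[-\infty,+\infty]$ we put
$$
H_{\omega,\phi}(f)=-R_{f^*\omega}(0)+\int_\T\phi\circ f\,d\sigma .
$$
Here $\sigma$ is normalized arc length on the unit circle $\T$, and the value
is $+\infty$ if $\phi^+\circ f$ is not integrable, where
$\phi^+=\max\{\phi,0\}$. We impose one condition on $\phi$.
\begin{enumerate}
\item[$(*)$] For every open $U\subset X$, the family of psh functions $u$ on
$U$ with $u\leq\phi^+$ q.e.\ is locally bounded above.
\end{enumerate}
By the sub-mean value inequality, $(*)$ holds whenever $\phi^+\in\Lloc(X)$.

Our main result is the following.

\begin{theorem}\label{main}
Let $\omega$ be a continuous real $(1,1)$-form on a connected complex manifold
$X$ and let $\phi$ be a Borel function satisfying $(*)$. Then for all $x$
outside a pluripolar set
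$$
\sup\{u(x);\,u\in\PSH(X,\omega),\ u\leq\phi\text{ q.e.}\}
=\inf\{H_{\omega,\phi}(f);\,f\in\CC_X,\ f(0)=x\},
$$
where $\sup\emptyset=-\infty$. On all of $X$, the left hand side is the upper
semicontinuous regularization of the right hand side. If $\phi$ is upper
semicontinuous, then equality holds at every point, ``q.e.''\ may be deleted,
and $\CC_X$ may be replaced by $\A_X$.
\end{theorem}

The examples in Section \ref{sec:3} show that for Borel functions one cannot
dispense with the exceptional set, with ``q.e.'', with the larger class of
discs, or with $(*)$. If $\phi$ is locally bounded below, then $(*)$ is even
necessary for the supremum to be locally bounded above on every subdomain of
$X$.

The case where $\omega=0$ and $\phi$ is upper semicontinuous is Poletsky's
theorem, see Poletsky \cite{P91,P93}, Bu and Schachermayer \cite{BS},
L\'arusson and Sigurdsson \cite{LS98,LS03}, and Rosay \cite{Ro}.
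Magn\'usson \cite{M11} extended it to closed positive currents. The potential
of such a current can be moved into $\phi$, so Theorem \ref{main} gives the
following, of which Magn\'usson's theorem is the case $\theta=0$. The
terminology is recalled in Section \ref{sec:3}.

\begin{corollary}\label{cor:mag}
Let $\omega=\theta+\omega_0$, where $\theta$ is a continuous real $(1,1)$-form
and $\omega_0$ is a closed positive $(1,1)$-current, and let $\phi$ be
$\omega_0$-upper semicontinuous. Then for every
$x\in X\setminus\sing(\omega_0)$
$$
\sup\{u(x);\,u\in\PSH(X,\omega),\ u\leq\phi\}
=\inf\{H_{\omega,\phi}(f);\,f\in\A_X,\ f(0)=x\}.
$$
\end{corollary}

To our knowledge, all earlier formulas of this kind require $\omega$ to be
closed and $\phi$ to be semicontinuous or of a special form. Edigarian
\cite{Ed} treated plurisuperharmonic $\phi$. Magn\'usson \cite{M12} allowed
$\omega=\omega_1-\omega_2$, with both terms closed and positive, and
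$\phi=\phi_1-\phi_2$, with $\phi_1$ $\omega_1$-upper semicontinuous and
$\phi_2$ psh. For these special data closed discs suffice. Li, Sun, Wang and
Zhou \cite{LSWZ} recently proved the case of a smooth closed form and $\phi=0$
and used it to find rational curves. For $\omega=0$, Edigarian and Sigurdsson
\cite{ES} treated characteristic functions of Borel sets in relatively compact
domains of Josefson manifolds, that is, manifolds in which pluripolar sets are
globally pluripolar. See \cite{LP} and \cite{Dj} for functions which are
infinite outside a subdomain or jump across its boundary. Poletsky's theorem
also holds on locally irreducible spaces \cite{DF} and on almost complex
manifolds \cite{BK}, which we do not consider.

It remains to ask whether the word ``closed'' can be deleted from Magn\'usson's
theorem for an arbitrary current. A general current has no pullback by a
single disc, but it has one by a family of discs which fills an open set. In
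Section \ref{sec:5} we define $H^\flat_{\omega,\phi}(f)$ through the averages
of $H_{\omega,\phi}$ over such families as they shrink to $f$. It equals
$H_{\omega,\phi}(f)$ when $\omega$ and $\phi$ are continuous. Let
$\Sigma(\omega)$ be the set of points $x$ near which
$d(x,\cdot)^{2-2n}\log d(x,\cdot)$ is not integrable with respect to the total
variation $|\omega|$, where $d$ is a Hermitian distance. This set has measure
zero, and it is empty if $\omega$ has locally bounded coefficients.

\begin{theorem}\label{th:currents}
Let $\omega$ be a positive $(1,1)$-current on $X$, not necessarily closed, and
let $\phi\in\Lloc(X)$. Then for every $x\in X\setminus\Sigma(\omega)$
\begin{multline*}
\sup\{u(x);\,u\in\Lloc(X),\ dd^cu+\omega\geq0,\ u\leq\phi\text{ a.e.}\}\\
=\inf\{H^\flat_{\omega,\phi}(f);\,f\in\A_X,\ f(0)=x\},
\end{multline*}
where $u(x)$ is the limit of the mean values of $u$ over balls centered at
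$x$. For an arbitrary real $(1,1)$-current of order zero the same holds at
every $x\notin\Sigma(\omega)$ where the left hand side is finite.
\end{theorem}

The proof in \cite{M11} passes to a manifold on which $\omega$ has a global
potential, and this is impossible if $d\omega\neq0$. Instead we attach discs
to the boundary of a given disc and compute the Riesz potential of the result
(Theorem \ref{th:glue}). Winding rapidly through the attached discs along
boundary arcs is an idea of Poletsky and of Bu and Schachermayer, and gluing
by a splitting argument follows Drinovec Drnov\v sek and Forstneri\v c
\cite{DF}. For Borel functions we repeat the gluing on smaller and smaller
scales, as was done for pluriregular sets in \cite{P93} and \cite{ES}. For
currents we glue whole families of discs. Averaging over translated discs
appears already in \cite{M12}.

\section{Basic results on $\omega$-plurisubharmonicity}\label{sec:2}

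Until the end of Section \ref{sec:4}, $\omega$ is a continuous real
$(1,1)$-form, except in the proof of Corollary \ref{cor:mag}. We fix a
complete Hermitian metric on $X$, with form $\beta$ and distance $d$, and a
countable base $\B$ for the topology consisting of coordinate balls. Upper
semicontinuous (usc) functions take values in $[-\infty,+\infty)$. We write
$D_r=\{\zeta\in\C;\,|\zeta|<r\}$.

We need three facts from pluripotential theory, see also \cite{Kl}.
\begin{enumerate}
\item[(P1)] If a family of psh functions is locally bounded above, then the
usc regularization of its supremum is psh and agrees q.e.\ with the supremum
of a countable subfamily (Choquet's lemma and \cite{BT}).
\item[(P2)] A Borel set which is not pluripolar has a compact subset which is
not pluripolar (\cite{BT} and Choquet's capacitability theorem).
\item[(P3)] A pluripolar set in $\C^n$ lies in $\{v=-\infty\}$ for some psh
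function $v\not\equiv-\infty$ on $\C^n$ \cite{Jo}. Countable unions of
pluripolar sets are pluripolar.
\end{enumerate}

If $\omega=\frac i\pi\sum\omega_{jk}\,dz_j\wedge d\overline z_k$ in local
coordinates and $\xi$ is a tangent vector, we put
$\omega(\xi)=\sum\omega_{jk}\xi_j\overline\xi_k$. Let $\mu$ be the probability
measure $\frac2\pi\log(1/|\zeta|)\,dA$ on $\D$, where $dA$ is area. Then
$$
T_\omega(f):=-R_{f^*\omega}(0)=\int_\D\omega(f')\,d\mu .
$$
For a $C^2$ function $\psi$ and $f\in\A_X$ the Riesz formula reads
\begin{equation}\label{riesz}
T_{dd^c\psi}(f)=\int_\T\psi\circ f\,d\sigma-\psi(f(0)).
\end{equation}
The next lemma, applied to the dilations $f(r\,\cdot)$, extends this to
$\CC_X$.

\begin{lemma}\label{energy}
The integral $T_\omega(f)$ converges absolutely for $f\in\CC_X$. If $f_k\to f$
uniformly on $\overline\D$, with $f_k\in\CC_X$, then
$T_\omega(f_k)\to T_\omega(f)$.
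\end{lemma}

\begin{proof}
Let $O'\Subset O$ be discs in $\C$ and let $b$ be holomorphic on $O\cap\D$
with $|b|\leq M$. We claim that
\begin{equation}\label{LP}
\int_{O'\cap\D}|b'|^2\,d\mu\leq CM^2,
\end{equation}
where $C$ depends only on $O$ and $O'$. Cauchy's estimates take care of
$|\zeta|\leq\frac12$. For the rest, take $0\leq\chi\in C_c^\infty(O)$ with
$\chi=1$ on $O'$ and put $\chi_r=(r^2-|\zeta|^2)\chi$. By Green's formula
$$
4\int_{D_r}\chi_r|b'|^2\,dA=\int_{D_r}|b|^2\Delta\chi_r\,dA
+2r\int_{\partial D_r}\chi|b|^2\,ds\leq CM^2,
$$
and \eqref{LP} follows as $r\to1$.

Cover $\overline\D$ by finitely many $O'$ such that $f$ maps
$\overline O\cap\overline\D$ into a chart. By \eqref{LP}, applied to the
coordinates of $f$ and of $f_k-f$, we have $f'\in L^2(\mu)$ and $f_k'\to f'$
in $L^2(\mu)$ on each $O'\cap\D$. The coefficients $\omega_{jl}\circ f_k$
converge uniformly there, and the lemma follows.
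\end{proof}

\begin{proposition}\label{equi}
For an usc function $u\not\equiv-\infty$ on $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] $u\in\PSH(X,\omega)$.
\item[(ii)] $u(f(0))\leq T_\omega(f)+\int_\T u\circ f\,d\sigma$ for all
$f\in\CC_X$.
\item[(iii)] $X$ is covered by charts in which this inequality holds for all
closed discs of the form $\zeta\mapsto x+\zeta a$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $\epsilon>0$, every point has a neighbourhood on which some real
quadratic polynomial $\psi$ in the coordinates satisfies
$\omega\leq dd^c\psi\leq\omega+\epsilon\beta$.

Assume (i), and let $f\in\A_X$ with $u\circ f\not\equiv-\infty$. The functions
$u+\psi$ are psh, so $dd^c(u\circ f)+f^*\omega\geq-\epsilon f^*\beta$ for all
$\epsilon>0$. Thus $u\circ f+R_{f^*\omega}$ is subharmonic, which gives (ii)
for $f$. For $f\in\CC_X$ we apply this to $f(r\,\cdot)$ and use Lemma
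\ref{energy} and Fatou's lemma.

Clearly (ii) implies (iii). If (iii) holds, then by \eqref{riesz} each
$u+\psi$ is psh or identically $-\infty$ near the point in question. The
second alternative is excluded since $X$ is connected. Hence
$dd^cu+\omega\geq-\epsilon\beta$ for all $\epsilon>0$.
\end{proof}

In particular, a decreasing limit of $\omega$-psh functions is $\omega$-psh or
identically $-\infty$. The same is true of the infimum of a downward directed
family. Indeed, by Lindel\"of's theorem applied to the sets $\{u<a\}$ with $a$
rational, every family of usc functions has a countable subfamily with the
same infimum.

\begin{definition}
For a connected open set $U\subset X$ we put
$$
P_U\phi=\sup\{u\in\PSH(U,\omega);\,u\leq\phi\text{ q.e.\ on }U\}.
$$
\end{definition}

\begin{proposition}\label{envelope}
If $\phi$ satisfies $(*)$, then either $P_U\phi\equiv-\infty$, or
$P_U\phi\in\PSH(U,\omega)$ and $P_U\phi\leq\phi$ q.e.
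\end{proposition}

\begin{proof}
Suppose the family is nonempty, and let $\psi$ be a bounded local function as
in the last proof. For each member $u$, the function $u+\psi-\sup\psi$ is psh
and at most $\phi^+$ q.e. So the family is locally bounded above. By (P1),
applied to the functions $u+\psi$, the regularization of $P_U\phi$ is
$\omega$-psh and at most $\phi$ q.e. It therefore belongs to the family and
equals $P_U\phi$.
\end{proof}

\begin{lemma}\label{hull}
For every pluripolar Borel set $Z\subset X$ there is a pluripolar set $Z'$
such that $\sigma(\T\cap f^{-1}(Z))=0$ for all $f\in\CC_X$ with
$f(0)\notin Z'$.
\end{lemma}

\begin{proof}
Let $Z_0=Z$. Given $Z_k$, use (P3) to choose for each $B\in\B$ a psh function
$v_{B,k}\not\equiv-\infty$ on $B$ which is $-\infty$ on $Z_k\cap B$, and let
$Z_{k+1}=\bigcup_B\{v_{B,k}=-\infty\}$. The set $Z'=\bigcup_kZ_k$ is
pluripolar.

Suppose $\sigma(\T\cap f^{-1}(Z))>0$. There are $B\in\B$ and a small disc $O$
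centered on $\T$ such that $f(\overline O\cap\overline\D)\subset B$ and
$\sigma(O\cap\T\cap f^{-1}(Z))>0$. Then $v_{B,0}\circ f$ is usc on the closure
of $O\cap\D$ and is $-\infty$ on a boundary set of positive harmonic measure,
so it is $-\infty$ throughout $O\cap\D$. Hence the open set of points of $\D$
having a neighbourhood mapped into some $Z_k$ is nonempty. It is also closed
in $\D$: if $f$ maps a disc into $B$ and a nonempty open part of that disc
into $Z_k$, then $v_{B,k}\circ f\equiv-\infty$ on the whole disc. Therefore
$f(0)\in Z'$.
\end{proof}

\section{Disc functionals and their envelopes}\label{sec:3}

The envelope of the functional $H_{\omega,\phi}$ is
$$
EH_{\omega,\phi}(x)=\inf\{H_{\omega,\phi}(f);\,f\in\CC_X,\ f(0)=x\}.
$$
Let $\phi$ be a Borel function satisfying $(*)$. The Borel set
$Z=\{P_X\phi>\phi\}$ is pluripolar by Proposition \ref{envelope}, and
Proposition \ref{equi} gives $P_X\phi(f(0))\leq H_{\omega,\phi}(f)$ whenever
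$\sigma(\T\cap f^{-1}(Z))=0$. By Lemma \ref{hull},
\begin{equation}\label{easy}
P_X\phi\leq EH_{\omega,\phi}\qquad\text{on }X\setminus Z'.
\end{equation}
In Section \ref{sec:4} we prove that
\begin{equation}\label{hard}
EH_{\omega,\phi}\leq P_X\phi\qquad\text{on }X.
\end{equation}
These inequalities give the formula in Theorem \ref{main}. They also give the
statement on regularization, because an $\omega$-psh function equals at each
point its upper limit along the complement of any null set.

There is also a formula without exceptional points. Redefining $\phi$ to be
$+\infty$ on $Z$ changes neither $(*)$ nor $P_X\phi$, so \eqref{hard} yields
$$
P_X\phi(x)=\inf\{H_{\omega,\phi}(f);\,f\in\CC_X,\ f(0)=x,\
\sigma(\T\cap f^{-1}(Z))=0\},\qquad x\in X.
$$

Before turning to the proof we draw some consequences.

\begin{proof}[Proof of Corollary \ref{cor:mag}]
We first recall the terminology of \cite{M11}. Let $\psi_j$ be local psh
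potentials of $\omega_0$ on the members of an open cover. The set
$\sing(\omega_0)$ is where they equal $-\infty$, and locally
$f^*\omega_0=dd^c(\psi_j\circ f)$. A function $u$ is $\omega_0$-usc if each
$u+\psi_j$ is usc off $\sing(\omega_0)$ and locally bounded above near it, and
the values of $u$ on $\sing(\omega_0)$ are its upper limits from the
complement. Then $u+\psi_j$ extends by upper limits to an usc function
$(u+\psi_j)^\star$. We call $u$ $\omega$-psh if these extensions are
$\theta$-psh.

Put $\psi=\sum\chi_j\psi_j$, where $(\chi_j)$ is a subordinate locally finite
partition of unity. Then $\psi$ differs from each $\psi_j$ by a smooth
function, so $\omega=\alpha+dd^c\psi$ with $\alpha$ continuous. The map
$u\mapsto(u+\psi)^\star$ is a bijection from the $\omega$-psh minorants of
$\phi$ onto the $\alpha$-psh minorants of $(\phi+\psi)^\star$. If $f\in\A_X$
and $f(0)\notin\sing(\omega_0)$, then $\psi\circ f$ is integrable on $\T$ and
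the Riesz formula gives
$$
H_{\omega,\phi}(f)+\psi(f(0))=H_{\alpha,(\phi+\psi)^\star}(f).
$$
Now apply the last statement of Theorem \ref{main}.
\end{proof}

\begin{corollary}
For every Borel set $A\subset X$ and quasi-every $x\in X$,
\begin{multline*}
\sup\{u(x);\,u\in\PSH(X,\omega),\ u\leq1,\ u\leq0\text{ q.e.\ on }A\}\\
=\inf\{-R_{f^*\omega}(0)+\sigma(\T\setminus f^{-1}(A));\,f\in\CC_X,\ f(0)=x\}.
\end{multline*}
If all bounded psh functions on $X$ are constant and $A$ is not pluripolar,
then for every $x\in X$ and $\epsilon>0$ there is $f\in\CC_X$ with $f(0)=x$
and $\sigma(\T\setminus f^{-1}(A))<\epsilon$.
\end{corollary}

\begin{proof}
Let $\phi$ be the characteristic function of $X\setminus A$. For the second
statement take $\omega=0$. Then $P_X\phi$ is bounded, hence constant, hence
$0$, and \eqref{hard} applies.
\end{proof}

The second statement was proved in \cite{ES} for Josefson manifolds. Here it
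holds also on all compact manifolds. The next application uses a form which is
not closed when the metric is not K\"ahler.

\begin{corollary}
Let $X$ be compact and let $\alpha$ be a smooth closed real $(1,1)$-form. The
Bott--Chern class of $\alpha$ contains a K\"ahler current if and only if there
are $x\in X$ and $\epsilon,C>0$ such that
$\epsilon T_\beta(f)\leq T_\alpha(f)+C$ for all $f\in\A_X$ with $f(0)=x$.
\end{corollary}

\begin{proof}
The class contains a K\"ahler current exactly when
$\PSH(X,\alpha-\epsilon\beta)$ is nonempty for some $\epsilon>0$. Its members
are bounded above, so we may apply Theorem \ref{main} with
$\omega=\alpha-\epsilon\beta$ and $\phi=0$.
\end{proof}

\begin{example}
The following show that Theorem \ref{main} is sharp already for $\omega=0$.

(a) Let $X={\mathbb P}^1$, and let $\phi$ be $-1$ at a point $p$ and $0$
elsewhere. Then $P_X\phi=0$, while $EH_{0,\phi}=\phi$. So there is an
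exceptional point. If we required $u\leq\phi$ everywhere, the supremum would
be $-1$, and the formula would fail on $X\setminus\{p\}$.

(b) Let $X=\D$, and let $\phi$ be $-1$ on $K$ and $0$ elsewhere, where $K$ is
the middle-thirds Cantor set of $[0,\frac12]$. Since $K$ is not polar,
$P_X\phi<0$. A nonconstant closed disc $f$ is locally bi-Lipschitz outside a
finite set, and $K$ has length zero, so $H_{0,\phi}(f)=0$. Hence closed discs
do not suffice.

(c) Let $X=\C$, and let $\phi$ be $-1$ on $\{|z|=1\}$, $0$ on $\{|z|=2\}$ and
$+\infty$ elsewhere. Let $1<|x|<2$. By the maximum principle
$P_X\phi(x)\leq\log|x|/\log2-1<0$. If $f(0)=x$ and $H_{0,\phi}(f)<+\infty$,
then the connected set $f(\T)$ lies in one of the circles, necessarily the
outer one. So $EH_{0,\phi}(x)=0$, and $(*)$ cannot be omitted.
\end{example}

Finally, suppose that $\phi$ is locally bounded below. On a small ball $B$
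choose a bounded smooth $\psi$ with $dd^c\psi+\omega\geq0$. There is a
constant $C$ such that $u+\psi-C\leq P_B\phi$ for all psh $u$ on $B$ with
$u\leq\phi^+$ q.e. Thus $(*)$ is necessary for all the functions $P_U\phi$ to
be locally bounded above.

\section{Proof of the main result}\label{sec:4}

Let $h\in\A_X$. By a theorem of Siu \cite{Siu}, the graph of $h$ over a disc
slightly larger than $\D$ has a neighbourhood which is biholomorphic to a
polydisc, with the graph corresponding to the first axis; see the proof of
Lemma 2.3 in \cite{LS98}. Keeping $\zeta$ as the first coordinate and
shrinking, we get $r>1$, a ball ${\mathbb B}\subset\C^n$ centered at $0$, and
a holomorphic map
\begin{equation}\label{Phi}
\Phi\colon D_r\times{\mathbb B}\to X,\qquad \Phi(\cdot,0)=h,\qquad
\Phi(\zeta,\cdot)\text{ injective for all }\zeta.
\end{equation}

\begin{definition}
A \emph{tube} over an open set $V\subset X$ is a holomorphic map
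$F\colon D_s\times V\to X$, $s>1$, such that $F(0,y)=y$ and every
$F_z=F(z,\cdot)$ is locally biholomorphic. It \emph{passes through} the discs
$F(\cdot,y)$.
\end{definition}

By \eqref{Phi}, some tube passes through any given closed disc. Everything
will be deduced from the following theorem.

\begin{theorem}[Gluing theorem]\label{th:glue}
Let $\phi$ be usc, $h\in\A_X$, $v\in C(\T)$ and $\epsilon>0$. Assume that for
every $t\in\T$ there is $f_t\in\A_X$ with $f_t(0)=h(t)$ and
$H_{\omega,\phi}(f_t)<v(t)$. Then there is $g\in\A_X$ with $g(0)=h(0)$ and
$$
H_{\omega,\phi}(g)<T_\omega(h)+\int_\T v\,d\sigma+\epsilon .
$$
If $\diam f_t(\overline\D)<\delta$ for all $t$, then we can also achieve
$d(g,h)<\delta$ on $\overline\D$.
\end{theorem}

We postpone its proof and first derive Theorem \ref{main}, beginning with the
semicontinuous case.

\begin{theorem}\label{th:usc}
If $\phi$ is usc, then $P_X\phi\leq\phi$, and for all $x\in X$
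$$
P_X\phi(x)=EH_{\omega,\phi}(x)
=\inf\{H_{\omega,\phi}(f);\,f\in\A_X,\ f(0)=x\}.
$$
\end{theorem}

\begin{proof}
Call the last infimum $e(x)$. Constant discs give $e\leq\phi$. For each tube
$F$ the function $y\mapsto H_{\omega,\phi}(F(\cdot,y))$ is usc by Fatou's
lemma, so $e$ is usc. Let $h\in\A_X$. Applying Theorem \ref{th:glue} to
continuous functions $v>e\circ h$ which decrease to $e\circ h$, we get
$e(h(0))\leq T_\omega(h)+\int_\T e\circ h\,d\sigma$. By Proposition
\ref{equi}, $e$ is $\omega$-psh or identically $-\infty$, so $e\leq P_X\phi$.
Conversely, an $\omega$-psh function which is at most $\phi$ q.e.\ is so
everywhere, since $\phi$ is usc. Hence $P_X\phi\leq EH_{\omega,\phi}\leq e$ by
Proposition \ref{equi}.
\end{proof}

To handle a Borel function we replace it by its envelopes on small balls. For
a Borel function $\gamma\geq0$ satisfying $(*)$ and $\delta>0$, define
$$
S_\delta\gamma(x)=\inf\{P_B\gamma(x);\,x\in B\in\B,\ \diam B<\delta\}.
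$$
By Proposition \ref{envelope} and the countability of $\B$, the function
$S_\delta\gamma$ is usc and $S_\delta\gamma\leq\gamma$ q.e. From here on we
write $H_\phi$ for $H_{\omega,\phi}$ when convenient.

\begin{lemma}\label{scales}
Let $\gamma\geq0$ be a Borel function satisfying $(*)$.
\begin{enumerate}
\item[(a)] If $\lambda\leq\gamma$ is continuous and $L\subset X$ is compact,
then $S_\delta\gamma\geq\lambda-o(1)$ on $L$ as $\delta\to0$, where the error
does not depend on $\gamma$.
\item[(b)] If $h\in\A_X$ and $H_{S_\delta\gamma}(h)<A$, then for each
$\delta'>0$ there is $g\in\A_X$ with $g(0)=h(0)$, $d(g,h)<\delta$ on
$\overline\D$, and $H_{S_{\delta'}\gamma}(g)<A$.
\item[(c)] If $h\in\A_X$ and $H_{S_\delta\gamma}(h)<A$, then for each $m>0$
there is a Borel function $\gamma'\geq\gamma$ satisfying $(*)$ such that
$\min\{\gamma',m\}$ is lower semicontinuous and $H_{S_\delta\gamma'}(h)<A$.
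\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cover $L$ by finitely many relatively compact open sets, with a smooth
function $\psi$ satisfying $dd^c\psi+\omega\geq0$ near the closure of each.
For small $\delta$, a ball $B$ of diameter less than $\delta$ which meets $L$
lies in one of these sets, and
$P_B\gamma\geq\psi+\inf_B(\lambda-\psi)$. The claim follows from the uniform
continuity of $\lambda-\psi$.

(b) Choose $v\in C(\T)$ with $v>S_\delta\gamma\circ h$ and
$T_\omega(h)+\int v\,d\sigma<A$. For $t\in\T$ there is $B\in\B$ containing
$h(t)$ with $\diam B<\delta$ and $P_B\gamma(h(t))<v(t)$. Since
$S_{\delta'}\gamma\leq\gamma$ q.e., we have
$P_B(S_{\delta'}\gamma)\leq P_B\gamma$. Theorem \ref{th:usc}, applied on $B$,
gives $f_t\in\A_B$ with $f_t(0)=h(t)$ and $H_{S_{\delta'}\gamma}(f_t)<v(t)$.
Now apply Theorem \ref{th:glue}.

(c) Let $K$ be compact, $0\leq a<m$, and $\gamma\leq a$ on $K$. Let
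$\gamma_{K,a}$ equal $a$ on $K$ and $\max\{\gamma,m\}$ elsewhere. We allow
$K=\emptyset$. Let $\Gamma$ be the set of minima of finitely many such
functions. Each $\gamma'\in\Gamma$ satisfies
$\gamma\leq\gamma'\leq\gamma+m$, and hence $(*)$, and $\min\{\gamma',m\}$ is
lower semicontinuous.

Fix $B\in\B$ and put $u=\inf_{\gamma'\in\Gamma}P_B\gamma'$. We claim that
$u=P_B\gamma$. Clearly $u\geq P_B\gamma$. The family is directed downward, so
$u$ is $\omega$-psh or identically $-\infty$, and it suffices to show that
$u\leq\gamma$ q.e. We know that $u\leq\max\{\gamma,m\}$ q.e. If $\{u>\gamma\}$
were not pluripolar, there would thus be a rational $a\in[0,m)$ for which the
Borel set $\{\gamma\leq a<u\}\subset B$ is not pluripolar. By (P2) it would
contain a compact set $K$ which is not pluripolar. But
$u\leq P_B\gamma_{K,a}\leq a$ q.e.\ on $K$, a contradiction.

It follows that $S_\delta\gamma$ is the infimum of the downward directed
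family of usc functions $S_\delta\gamma'$, $\gamma'\in\Gamma$. So it is the
limit of a decreasing sequence of them, and (c) follows by monotone
convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In view of Theorem \ref{th:usc} and \eqref{easy}, only \eqref{hard} remains.
The functions $P_X\max\{\phi,-m\}$ decrease as $m\to\infty$. Their limit is
$\omega$-psh or identically $-\infty$ and is at most $\phi$ q.e., so it equals
$P_X\phi$. Since $H_\phi\leq H_{\max\{\phi,-m\}}$, we may assume that $\phi$
is bounded below. After adding a constant, $\phi\geq0$.

Fix $x\in X$ and a real number $A>P_X\phi(x)$, and put $\delta_k=2^{-k}$. We
construct discs $f_k\in\A_X$ centered at $x$ and Borel functions
$\phi=\gamma_0\leq\gamma_1\leq\cdots$ satisfying $(*)$ such that
\begin{equation}\label{induct}
H_{S_{\delta_k}\gamma_k}(f_k)<A,\qquad
d(f_{k+1},f_k)<\delta_k\ \text{ on }\overline\D,
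\end{equation}
and $\min\{\gamma_k,k\}$ is lower semicontinuous. Since
$P_X(S_{\delta_0}\phi)\leq P_X\phi$, Theorem \ref{th:usc} provides $f_0$.
Given $f_k$ and $\gamma_k$, Lemma \ref{scales}(c) with $m=k+1$ provides
$\gamma_{k+1}$ with $H_{S_{\delta_k}\gamma_{k+1}}(f_k)<A$. Then Lemma
\ref{scales}(b) provides $f_{k+1}$.

The metric is complete, so the $f_k$ take their values in a fixed compact set
$L$ and converge uniformly to some $f\in\CC_X$ with $f(0)=x$. Fix $m$ and a
continuous function $\lambda\leq\min\{\gamma_m,m\}$. By Lemma
\ref{scales}(a), $S_{\delta_k}\gamma_k\geq\lambda-o(1)$ on $L$ as
$k\to\infty$. So \eqref{induct} and Lemma \ref{energy} give
$$
T_\omega(f)+\int_\T\lambda\circ f\,d\sigma\leq A.
$$
Let $\lambda$ increase to $\min\{\gamma_m,m\}$, which is at least
$\min\{\phi,m\}$, and then let $m\to\infty$. We obtain
$H_{\omega,\phi}(f)\leq A$.
\end{proof}

We turn to the gluing theorem. For a closed arc $J\subsetneq\T$ with nonempty
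interior, let $q$ be a conformal map of ${\mathbb P}^1\setminus J$ onto $\D$
with $q(0)=0$. It is a composition of M\"obius maps and a square root, so
$q|_\D$ extends continuously to $\overline\D$, with $|q|=1$ precisely on $J$.
The functions
$$
c=\tau q^k,\qquad\tau\in\T,\quad k=1,2,\dots,
$$
tend to $0$ locally uniformly on ${\mathbb P}^1\setminus J$ as $k\to\infty$.

\begin{lemma}\label{winding}
As $k\to\infty$ we have $\int_\D|c'|\,d\mu\to0$ and, for real
$\Theta\in C(\overline\D)$,
$$
\int_\T\int_\D\Theta(c)\,|c'|^2\,d\mu\,d\sigma(\tau)\longrightarrow
\sigma(J)\int_\D\Theta\,d\mu .
$$
\end{lemma}

\begin{proof}
By \eqref{riesz}, $\int|c'|^2d\mu=\int_\T|c|^2d\sigma\leq1$. Since $c'\to0$
locally uniformly in $\D$, the first claim follows from the Cauchy--Schwarz
inequality. For the second, let $p$ be the radial $C^2$ function with $p(0)=0$
and $p_{z\overline z}(z)=\int_\T\Theta(\tau z)\,d\sigma(\tau)$. By
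\eqref{riesz} the double integral equals $\int_\T p\circ q^k\,d\sigma$, which
tends to $\sigma(J)p(1)$. Also $p(1)=\int\Theta\,d\mu$, by \eqref{riesz} for
the identity map.
\end{proof}

\begin{lemma}\label{patch}
Let $h$ and $\Phi$ be as in \eqref{Phi}. For $j=1,\dots,m$, let
$U_j'\Subset U_j$ be concentric discs, with the $\overline U_j$ pairwise
disjoint and contained in $D_r\setminus\{0\}$. Let $J_j\subset U_j'\cap\T$ be
a closed arc, $c_j=\tau q_j^k$ the corresponding functions, and $G_j$ a tube
over a neighbourhood of $h(\overline U_j)$. Then for large $k$ and all $\tau$
there are holomorphic maps
$$
a\colon\C\setminus\textstyle\bigcup_j\overline{U_j'}\to\C^n,\qquad
b_j\colon U_j\to\C^n,
$$
with $a(0)=0$, which tend to $0$ uniformly in $(\zeta,\tau)$ as $k\to\infty$,
such that
\begin{equation}\label{g}
g(\zeta)=\begin{cases}
\Phi(\zeta,a(\zeta)),&\zeta\in D_r\setminus\bigcup_j\overline{U_j'},\\
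G_j\big(c_j(\zeta),\Phi(\zeta,b_j(\zeta))\big),&\zeta\in U_j\setminus J_j,
\end{cases}
\end{equation}
is well defined.

Suppose that $\Phi$ depends holomorphically on a parameter near a compact set
in some $\C^N$, and that the hypotheses hold for all parameters in that set.
Then $a$ and $b_j$ can be taken holomorphic in the parameter, with uniform
convergence, on a fixed neighbourhood of the set.
\end{lemma}

\begin{proof}
On the annulus $A_j=U_j\setminus\overline{U_j'}$ we have $c_j\to0$ uniformly.
Moreover $G_j(0,y)=y$, and $(\zeta,w)\mapsto(\zeta,\Phi(\zeta,w))$ is
biholomorphic onto an open set. So for a fixed small $\eta>0$ and large $k$,
$$
G_j(c_j(\zeta),\Phi(\zeta,w))=\Phi(\zeta,w+e_j(\zeta,w)),\qquad
\zeta\in A_j,\ |w|<2\eta,
$$
where $e_j$ is holomorphic and tends to $0$ uniformly. By Cauchy's estimates
its Lipschitz constant in $w$ on $\{|w|\leq\eta\}$ tends to $0$ too. We have
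to solve $a-b_j=e_j(\cdot,b_j)$ on each $A_j$.

A bounded holomorphic map $E_j\colon A_j\to\C^n$ has a Laurent decomposition
$E_j=E_j^++E_j^-$. Here $E_j^+$ is holomorphic on $U_j$, $E_j^-$ is
holomorphic outside $\overline{U_j'}$ and vanishes at infinity, and both are
bounded by $C\sup|E_j|$. The maps
$$
a=\sum_i\big(E_i^--E_i^-(0)\big),\qquad
b_j=\sum_{i\neq j}E_i^--\sum_iE_i^-(0)-E_j^+
$$
satisfy $a(0)=0$ and $a-b_j=E_j$ on $A_j$. They depend linearly and boundedly
on $(E_j)$, with bounds independent of $k$ and $\tau$. Substituting
$E_j=e_j(\cdot,b_j)$ gives, for large $k$, a contraction of the closed ball of
radius $\eta$ in $\bigoplus_jH^\infty(U_j,\C^n)$. Its fixed point solves the
equations, and $a$ and $b_j$ are bounded by $C\max_j\sup|e_j|$.

With a parameter in a small neighbourhood $W$ of the compact set, the same
argument applies in $\bigoplus_jH^\infty(U_j\times W,\C^n)$.
\end{proof}

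\begin{proof}[Proof of the gluing theorem]
Let $\Phi$ be as in \eqref{Phi}. For $t\in\T$ let $G_t$ be a tube through
$f_t$. Choose continuous functions $\Theta_t>\omega(f_t')$ on $\overline\D$
and $\lambda_t>\phi\circ f_t$ on $\T$ such that
\begin{equation}\label{mean}
\int_\D\Theta_t\,d\mu+\int_\T\lambda_t\,d\sigma<v
\end{equation}
at $t$. By semicontinuity there is a disc
$O_t\Subset D_r\setminus\overline{D_{1/2}}$ about $t$ such that \eqref{mean}
holds on $O_t\cap\T$, $G_t$ is a tube over a neighbourhood of
$h(\overline O_t)$, and for all $y\in h(\overline O_t)$
\begin{equation}\label{major}
\omega(\partial_zG_t(z,y))<\Theta_t(z)\quad(z\in\overline\D),\qquad
\phi(G_t(z,y))<\lambda_t(z)\quad(z\in\T).
\end{equation}
For the last assertion of the theorem we also arrange that
$d(G_t(z,y),y)<\delta$ for these $y$ and all $z\in\overline\D$.

Finitely many $O_t$ cover $\T$. Choose $M>\max|v|$ such that for these $t$
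\begin{equation}\label{M}
\phi(G_t(z,y))<M,\qquad z\in\overline\D,\ y\in h(\overline O_t).
\end{equation}
Divide $\T$ into many equal arcs and shorten each of them slightly. This gives
closed arcs $J_j$ with
$2M\sigma(\T\setminus\bigcup J_j)<\epsilon$ and concentric discs
$U_j'\Subset U_j''\Subset U_j$ with $J_j\subset U_j'$, such that the
$\overline U_j$ are disjoint and each lies in one of the finitely many $O_t$.
Write $G_j,\Theta_j,\lambda_j$ for the data belonging to that $t$.

Let $g$ be given by \eqref{g}. Its restriction to $\D$ extends to a disc in
$\CC_X$ with $g(0)=h(0)$. All limits below are for $k\to\infty$ and are
uniform in $\tau$. By Cauchy's estimates, $g\to h$ in $C^1$ on
$\overline\D\setminus\bigcup U_j''$, and
$y_j:=\Phi(\cdot,b_j)\to h$ in $C^1$ on $\overline{U_j''}$. The inequalities
\eqref{major} and \eqref{M} are strict, so for large $k$ they hold with
$y=y_j(\zeta)$, $\zeta\in\overline{U_j''}$.

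On $U_j''\cap\D$ we have
$$
g'=c_j'\,\partial_zG_j(c_j,y_j)+\xi_j,\qquad
\xi_j=\partial_yG_j(c_j,y_j)\,y_j' .
$$
The vectors $\partial_zG_j(c_j,y_j)$ and $\xi_j$ are uniformly bounded, and
$\xi_j\to h'$ locally uniformly on $U_j''\cap\D$. Since $\omega$ is a
Hermitian form on each tangent space,
\begin{equation}\label{density}
\omega(g')\leq\Theta_j(c_j)|c_j'|^2+C|c_j'|+\omega(\xi_j).
\end{equation}
We integrate this, using dominated convergence for the last term, Lemma
\ref{winding} for the middle one, and the fact that $c_j'\to0$ uniformly on
$\D\setminus U_j''$. The result is
$$
T_\omega(g)\leq T_\omega(h)+\sum_j\int_\D\Theta_j(c_j)|c_j'|^2\,d\mu+o(1).
$$
For large $k$ we have $\phi\circ g<\lambda_j(c_j)$ on $J_j$ and
$\phi\circ g<M$ on all of $\T$. Hence
\begin{multline*}
H_{\omega,\phi}(g)\leq T_\omega(h)
+\sum_j\Big(\int_\D\Theta_j(c_j)|c_j'|^2\,d\mu
+\int_{J_j}\lambda_j(c_j)\,d\sigma\Big)\\
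+M\sigma\big(\T\setminus\textstyle\bigcup J_j\big)+o(1).
\end{multline*}
By Lemma \ref{winding}, and because $|q_j|=1$ on $J_j$, the average over
$\tau$ of the $j$th term of the sum tends to
$$
\sigma(J_j)\Big(\int_\D\Theta_j\,d\mu+\int_\T\lambda_j\,d\sigma\Big)
\leq\int_{J_j}v\,d\sigma .
$$
So for every large $k$ there is $\tau$ with
$H_{\omega,\phi}(g)<T_\omega(h)+\int v\,d\sigma+\epsilon$. Under the
assumption on diameters, \eqref{g} also gives $d(g,h)<\delta$ on
$\overline\D$ for large $k$. By Lemma \ref{energy} and Fatou's lemma, both
inequalities persist for the closed disc $g(s\,\cdot)$ when $s<1$ is close to
$1$.
\end{proof}

\section{Currents which are not closed}\label{sec:5}

In this section $\omega$ is a real $(1,1)$-current of order zero,
$\phi\in\Lloc(X)$, and
$$
\F=\{u\in\Lloc(X);\,dd^cu+\omega\geq0,\ u\leq\phi\text{ a.e.}\}.
$$
Let $\Omega$ be a coordinate ball whose closure lies in the chart, and let $N$
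be a subharmonic function on $\Omega$ whose Laplacian is a large multiple of
$|\omega|$. For $u\in\F$ the function $u+N$ has a subharmonic representative.
If $x\notin\Sigma(\omega)$, then $N(x)$ is finite. A subharmonic function has
a Lebesgue point wherever it is finite, so the mean values of $u$ over balls
shrinking to $x$ tend to
$$
u(x):=(u+N)(x)-N(x)\in[-\infty,+\infty).
$$

If $s$ is a locally biholomorphic map into $X$ and $\xi$ is a holomorphic
vector field along $s$, then
$\omega(s,\xi)=\sum(\omega_{jk}\circ s)\,\xi_j\overline\xi_k$ is a well
defined distribution of order zero on the domain of $s$. So for a tube $F$
over $V$ we can define a distribution of order zero on $V$ by
$$
H_F=\int_\D\omega(F_z,\partial_zF_z)\,d\mu(z)
+\int_\T\phi\circ F_t\,d\sigma(t).
$$
If $\omega$ has locally integrable coefficients, then $H_F$ is the function
$y\mapsto H_{\omega,\phi}(F(\cdot,y))$, by Fubini's theorem.

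\begin{definition}
For $f\in\A_X$ we let
$$
H^\flat_{\omega,\phi}(f)=\inf_F\ \liminf_{r\to0}\
\frac1{\operatorname{vol}B_r}\int_{B_r}H_F ,
$$
where $F$ runs over the tubes through $f$, $B_r$ is the ball of radius $r$
about $f(0)$, and balls and volumes refer to the Hermitian metric.
\end{definition}

Let $u\in\F$ and let $\nu\geq0$ be a test density on $V$. The function
$z\mapsto\langle u\circ F_z,\nu\rangle$ is smooth, and its derivative
$\partial_z\partial_{\overline z}$ is at least
$-\langle\omega(F_z,\partial_zF_z),\nu\rangle$. By \eqref{riesz},
\begin{equation}\label{lower}
u\leq H_F\quad\text{on }V,\qquad\text{and so}\qquad
u(f(0))\leq H^\flat_{\omega,\phi}(f)\quad\text{if }f(0)\notin\Sigma(\omega).
\end{equation}

For the opposite inequality we need the gluing theorem for families. Fix a
closed ball $K\subset\C^n$ and a smooth probability density $\rho$ supported
in $K$. If $s$ is locally biholomorphic near $K$, put
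$$
\phi[s]=\langle\phi\circ s,\rho\rangle,\qquad
\omega[s,\xi]=\langle\omega(s,\xi),\rho\rangle .
$$
After a partition of unity and a change of variables, these are integrals
against $\phi$ and the $\omega_{jk}$ of test functions which depend
continuously on $(s,\xi)$. Therefore they are \emph{continuous} under uniform
convergence of $(s,\xi)$ on a neighbourhood of $K$. Moreover $\omega[s,\cdot]$
is a Hermitian form bounded by $C\sup|\xi|^2$, locally uniformly in $s$. For a
holomorphic family $g_\zeta(w)=g(\zeta,w)$ and $\eta\in\{0,\frac14\}$, put
$$
T^\eta[g]=\int_{\eta<|\zeta|<1}\omega[g_\zeta,\partial_\zeta g_\zeta]\,d\mu,
\qquad H^\eta[g]=T^\eta[g]+\int_\T\phi[g_t]\,d\sigma .
$$

\begin{lemma}\label{thick}
Let $h$ map a neighbourhood of $\overline\D\times K$ holomorphically into
$\Omega$, with $h_\zeta$ locally biholomorphic near $K$ for
$\eta\leq|\zeta|\leq1$. Let $v\in C(\T)$ and $\delta>0$. Assume that for each
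$t\in\T$ there is a tube $G$ over a neighbourhood of $h_t(K)$ such that the
family $z\mapsto G_z\circ h_t$ has $H^0<v(t)$. Then there is a holomorphic map
$g$ from a neighbourhood of $\overline\D\times K$ into $X$ such that
$g_0=h_0$, $g_\zeta$ is locally biholomorphic near $K$ for
$\eta\leq|\zeta|\leq1$, $g$ is $\delta$-close to $h$ in $C^2$ on
$\overline{D_{1/2}}\times K$, and
$$
H^\eta[g]<T^\eta[h]+\int_\T v\,d\sigma+\delta .
$$
Suppose further that $h$ is the member $y=x$ of a holomorphic family
$h(\zeta,w,y)$ with $\partial_yh$ invertible. Then $g$ is the member $y=x$ of
a family with the same property, for which $g_0=h_0$ and the closeness hold
for all $y$ near $x$.
\end{lemma}

\begin{proof}
We repeat the proof of the gluing theorem, with the points $h(\zeta)$ replaced
by the maps $h_\zeta$, and $\phi$ and $\omega$ by $\phi[\,\cdot\,]$ and
$\omega[\,\cdot\,,\cdot\,]$. By the continuity just noted we can choose
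$\Theta_t$, $\lambda_t$, $O_t$, then a finite subcover and $M$, and then the
arcs and discs, so that \eqref{mean}, \eqref{major} and \eqref{M} hold for the
maps $h_\zeta$, $\zeta\in\overline O_t$. Apply Lemma \ref{patch} to the map
$(\zeta,b)\mapsto h+b$, with $w$, and $y$ if present, as parameters. Then
$$
g=h+a\qquad\text{or}\qquad g=G_j(c_j,h+b_j),
$$
according to the position of $\zeta$, and $c_j$ does not depend on the
parameters.

By Cauchy's estimates, $a$ and $b_j$ tend to $0$ with all derivatives on
compact sets. For large $k$ this gives the closeness and the invertibility of
$\partial_wg$ and $\partial_yg$, and the strict inequalities persist for the
maps $h_\zeta+b_j(\zeta,\cdot)$. Since $\omega[s,\cdot]$ is a bounded
Hermitian form, \eqref{density} holds as before. The integration, now over
$\eta<|\zeta|<1$, and the averaging over $\tau$ are unchanged. They give the
inequality for $H^\eta[g]$.

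Finally we dilate in $\zeta$. Near $\T$ the function $\zeta\mapsto\phi[g_\zeta]$
is continuous on $\overline\D$, and
$|\omega[g_\zeta,\partial_\zeta g_\zeta]|\leq C(1+\sum_j|c_j'|^2)$, which is
$\mu$-integrable. So the inequality survives a small dilation.
\end{proof}

Let $\rho_\epsilon$ be a standard radial mollifier supported in the closed
Euclidean ball $\overline B(0,\epsilon)$. On
$\Omega_\epsilon=\{x;\,\overline B(x,\epsilon)\subset\Omega\}$ define
$$
u_\epsilon(x)=\inf\{(H_F*\rho_\epsilon)(x);\,
F\text{ a tube over a neighbourhood of }\overline B(x,\epsilon)\}.
$$

\begin{proposition}\label{largest}
If $\F\neq\emptyset$, then $\F$ has a largest element $u$. In each ball
$\Omega$ the functions $u_\epsilon$ are $(\omega*\rho_\epsilon)$-psh and tend
to $u$ in $\Lloc$ as $\epsilon\to0$.
\end{proposition}

\begin{proof}
By \eqref{lower} the singular part of each $H_F$ is positive. Let $k_F$ be the
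density of its absolutely continuous part, extended by $+\infty$ outside $V$.
Let $u$ be the essential infimum of all the $k_F$. Thus $u=\inf_ik_{F_i}$ for
some sequence of tubes, and $u\leq k_F$ a.e.\ for every $F$. Then $u$
dominates all members of $\F$, and $u\leq H_F$ for all $F$. The tube
$F(z,y)=y$ shows that $u\leq\phi$. Hence $u\in\Lloc(X)$ and
$$
u*\rho_\epsilon\leq u_\epsilon\leq\phi*\rho_\epsilon .
$$
By Lebesgue's differentiation theorem $H_{F_i}*\rho_\epsilon\to k_{F_i}$ a.e.,
so $\limsup u_\epsilon\leq u$ a.e. Therefore $u_\epsilon\to u$ a.e. The two
bounds converge in $\Lloc$, so the convergence is also in $\Lloc$.

The function $u_\epsilon$ is usc, being an infimum of continuous functions on
open sets. Let $\ell(\zeta)=x+\zeta a$ be a closed disc in $\Omega_\epsilon$,
and let $v>u_\epsilon\circ\ell$ be continuous on $\T$. Apply Lemma \ref{thick}
with $\eta=0$, $K=\overline B(0,\epsilon)$, $\rho=\rho_\epsilon$ and
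$h(\zeta,w)=\ell(\zeta)+w$. Then $F(\zeta,y)=g(\zeta,y-x)$ is a tube, and
$$
u_\epsilon(x)\leq(H_F*\rho_\epsilon)(x)=H^0[g]
<T_{\omega*\rho_\epsilon}(\ell)+\int_\T v\,d\sigma+\delta .
$$
By Proposition \ref{equi}, $u_\epsilon$ is $(\omega*\rho_\epsilon)$-psh.
Letting $\epsilon\to0$ gives $dd^cu+\omega\geq0$, so $u\in\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:currents}]
Let $x\notin\Sigma(\omega)$, and call the infimum in the theorem $e(x)$. By
\eqref{lower} the supremum is at most $e(x)$. Assume first that
$\F\neq\emptyset$ and that its largest element $u$ has $u(x)$ finite. We work
in a coordinate ball $\Omega$ about $x$.

The subharmonic functions $u_\epsilon+N*\rho_\epsilon$ tend to $u+N$ in
$\Lloc$. Also $N*\rho_\epsilon-N(x)\to0$ uniformly on
$\overline B(x,2\epsilon)$, because $x$ is a Lebesgue point of $N$. By
Hartogs' lemma the numbers
$A_\epsilon=\sup_{\overline B(x,2\epsilon)}u_\epsilon$ satisfy
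\begin{equation}\label{hartogs}
\limsup_{\epsilon\to0}A_\epsilon\leq u(x).
\end{equation}
Put $\kappa(r)=r^{2-2n}\log(1/r)$ and
$$
I(y,r)=\int_{|z-y|\leq r}\kappa(|z-y|)\,d|\omega|(z).
$$
Since $x\notin\Sigma(\omega)$, we have $I(x,r)\to0$ as $r\to0$.

Fix a small $\epsilon$ and $w_0$ with $|w_0|=2\epsilon$. Take
$K=\overline B(w_0,\epsilon)$, $\rho=\rho_\epsilon(\cdot-w_0)$,
$\eta=\frac14$, and $h(\zeta,w,y)=y+\zeta w$. As $\rho_\epsilon$ is radial,
for $y=x$ the value of $H^0$ on the family $G_z\circ h_t$ is
$(H_G*\rho_\epsilon)(x+tw_0)$. So Lemma \ref{thick} applies with
$v=A_\epsilon+\epsilon$ and any $\delta<\epsilon$. It gives tubes
$F^w=g(\cdot,w,\cdot)$, $w\in K$, over a neighbourhood of $x$, with
\begin{equation}\label{outer}
H^{1/4}[g(\cdot,\cdot,x)]<T^{1/4}[h(\cdot,\cdot,x)]+A_\epsilon+2\epsilon .
\end{equation}

Next we estimate the contribution of $|\zeta|\leq\frac14$. There
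$g=y+\zeta(w+\tilde a)$, where $\tilde a$ is as small as we like in $C^1$ if
$\delta$ is small. So for $\zeta\neq0$ the map $g_\zeta$ is injective on $K$,
its real Jacobian is comparable to $|\zeta|^{2n}$, and
$|\partial_\zeta g|\leq C\epsilon$. Its image lies in the shell
$Y_\zeta=\{z;\,\epsilon|\zeta|/2\leq|z-y|\leq4\epsilon|\zeta|\}$. Hence
$$
|\omega[g_\zeta,\partial_\zeta g_\zeta]|
\leq C\epsilon^2(\epsilon|\zeta|)^{-2n}\,|\omega|(Y_\zeta).
$$
Here and below $C$ is independent of $\epsilon$. A given point $z$ lies in
$Y_\zeta$ only for $\zeta$ in an annulus of area at most
$C|z-y|^2/\epsilon^2$, on which $\log(1/|\zeta|)\leq\log(1/|z-y|)$.
Integrating in $\zeta$ we get
\begin{equation}\label{inner}
\int_{|\zeta|\leq1/4}|\omega[g_\zeta,\partial_\zeta g_\zeta]|\,d\mu
\leq C\,I(y,4\epsilon).
\end{equation}
The same computation for $h$ gives
$|T^{1/4}[h(\cdot,\cdot,x)]|\leq C\,I(x,4\epsilon)$.

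By Fubini's theorem and \eqref{inner}, the distribution
$\int H_{F^w}\,\rho(w)\,dw$ is a function of $y$ bounded above by
$$
H^{1/4}[g(\cdot,\cdot,y)]+C\,I(y,4\epsilon).
$$
The first term is continuous in $y$. The mean value of $\kappa(|z-y|)$ over
$y\in B_r$ is at most $C\kappa(|z-x|)$, as one sees by treating separately the
cases where $|z-x|$ is or is not large compared with $r$. So for small $r$ the
mean value of $I(\cdot,4\epsilon)$ over $B_r$ is at most $C\,I(x,5\epsilon)$.
Let $m_r(w)$ be the mean value of $H_{F^w}$ over $B_r$. With \eqref{outer} we
obtain
$$
\limsup_{r\to0}\int m_r(w)\rho(w)\,dw
\leq A_\epsilon+2\epsilon+C\,I(x,5\epsilon).
$$
By \eqref{lower}, $m_r(w)$ is at least the mean value of $u$ over $B_r$, which
tends to the finite number $u(x)$. Thus Fatou's lemma applies, and for some
$w$ the disc $f=F^w(\cdot,x)$ satisfies
$$
H^\flat_{\omega,\phi}(f)\leq\liminf_{r\to0}m_r(w)
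\leq A_\epsilon+3\epsilon+C\,I(x,5\epsilon).
$$
Letting $\epsilon\to0$ and using \eqref{hartogs}, we conclude that
$e(x)\leq u(x)$.

Finally, let $\omega$ be positive, with no assumption on $\F$. The family
belonging to $\max\{\phi,-m\}$ contains the constant $-m$, so its largest
element $u^m$ is finite off $\Sigma(\omega)$. By the case already treated,
$e(x)\leq u^m(x)$ for every $m$. In each ball $\Omega$ the subharmonic
functions $u^m+N$ decrease. As $X$ is connected, either $u^m\to-\infty$ at all
points outside $\Sigma(\omega)$, or the limit belongs to $\F$ and has the
value $\lim u^m(x)$ at $x$. In both cases $e(x)$ is at most the supremum.
\end{proof}

Theorem \ref{th:currents} leaves one case open. When $\omega$ is a general
current of order zero which is not positive, we have not shown that the
infimum is $-\infty$ wherever the supremum is. Note also that for a closed
positive current $\Sigma(\omega)$ may be larger than $\sing(\omega)$. For
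$\omega$-usc functions $\phi$ the remaining points are covered by Corollary
\ref{cor:mag}.

\end{document}
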